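\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\alph*)},itemsep=0em}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hone}{\mathscr H^1}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
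\newcommand{\ii}{\mathrm i}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\Raita}{Rai\c{t}\u{a}}

\title{\textbf{Hardy space integrability and weak continuity\\ from one cut-off inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra and \Raita{} proved that, under a constant rank constraint with spanning wave cone, the nonlinear quantities with Hardy space integrability coincide with the weakly continuous ones. We give a short, self-contained proof of their theorem, including the Hardy space estimate, the bound on the degree and the linear system that determines these quantities. Both the estimate and weak continuity come from one inequality, obtained by testing the definition of quasiaffinity with a corrected cut-off of the field. The proof uses no singular integrals, no Sobolev inequalities, no lower semicontinuity theorem and no classification of null Lagrangians.
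\end{abstract}

\section{Introduction}

Let $\V,\W$ be finite-dimensional real inner product spaces and let
$$\cA=\sum_{|\alpha|=l}A_\alpha\partial^\alpha,\qquad A_\alpha\in\operatorname{Lin}(\V,\W),\quad l\geq1.$$
A field $v\colon\R^n\to\V$ is $\cA$-free if $\cA v=0$ in the sense of distributions. This note is about the following problem of \textsc{Coifman}--\textsc{Lions}--\textsc{Meyer}--\textsc{Semmes} \cite{CLMS}.

\begin{question}
For a nonlinear $F\colon\V\to\R$, is \textbf{compensated regularity},
\begin{equation}\label{eq:H}
v\in C_c^\infty(\R^n,\V),\ \ \cA v=0\quad\implies\quad F(v)\in\Hone(\R^n),
\end{equation}
the same property as \textbf{compensated compactness},
\begin{equation}\label{eq:W}
v_j\wstar v\text{ in }\mathscr D'(\R^n,\V),\ \ \cA v_j=0\quad\implies\quad F(v_j)\wstar F(v)\text{ in }\mathscr D'(\R^n),
\end{equation}
for suitably bounded sequences $(v_j)$?
\end{question}

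Write $\cA(\xi)=\sum A_\alpha\xi^\alpha$. \textsc{Guerra}--\textsc{\Raita} \cite{GR} gave a positive answer under the hypothesis
\begin{equation}\label{eq:CR}
\operatorname{rank}\cA(\xi)\text{ is the same for all }\xi\neq0\qquad\text{and}\qquad\operatorname{span}\bigcup_{\xi\neq0}\ker\cA(\xi)=\V,
\end{equation}
which is in force throughout. The link between the two properties is the following notion. A locally bounded Borel function $F$ is \textbf{$\cA$-quasiaffine} if, with $Q=(0,1)^n$,
\begin{equation}\label{eq:QA}
\int_QF(v)\dd x=F\Big(\int_Qv\dd x\Big)\qquad\text{for all smooth, $\Z^n$-periodic, $\cA$-free }v.
\end{equation}
Equivalently, $F$ and $-F$ are $\cA$-quasiconvex. Our purpose is to give a simpler proof of the main theorem of \cite{GR}.

\begin{bigthm}[Guerra--\Raita]\label{thm:main}
For a non-affine, locally bounded Borel function $F\colon\V\to\R$, the following are equivalent:
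\begin{enumerate}
\item\label{it:H} $F-L$ satisfies \eqref{eq:H} for some affine function $L$;
\item\label{it:W} $F$ satisfies \eqref{eq:W} for all sequences bounded in $L^\infty$;
\item\label{it:QA} $F$ is $\cA$-quasiaffine.
\end{enumerate}
When these conditions hold:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{it:deg} $F$ is a polynomial, and its degree $s$ is at most $\min\{n,\dim\V\}$;
\item\label{it:Ls} $F$ satisfies \eqref{eq:W} for all sequences bounded in $L^s_{\mathrm{loc}}$;
\item\label{it:aff} $F$ itself satisfies \eqref{eq:H} exactly when $F(0)=0$ and $\D F(0)$ vanishes on $\mathbb I_\cA\equiv\bigcap_{\xi\neq0}\ker\cA(\xi)$;
\item\label{it:est} if $F$ is homogeneous, then $\|F(v)\|_{\Hone(\R^n)}\leq C\|v\|^s_{L^s(\R^n)}$ for all $\cA$-free $v\in L^s(\R^n,\V)$.
\end{enumerate}
The $\cA$-quasiaffine functions are found, degree by degree, by solving the finite linear system \eqref{eq:system}.
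\end{bigthm}

This is \cite[Theorem A]{GR}, with three points made explicit that are necessary for the statement to be true. First, the affine part of $F$ matters in \eqref{eq:H} but not in \eqref{eq:W}: for $2\times2$ gradients, $1+\det$ is weakly continuous and fails \eqref{eq:H}. Second, \eqref{eq:W} needs a bound on the sequence: if $u_j=j^{-1/2}(\sin jx_1,x_2\cos jx_1)$, then $\D u_j\wstar0$ but $\det\D u_j\wstar\frac12$ in $\mathscr D'$. We treat both bounds considered in \cite[Proposition 5.3]{GR}. Third, the power $s$ in \ref{it:est}, which appears in \cite[Theorem 6.1]{GR}, is forced by homogeneity.

\medskip

The proof of \ref{it:est} in \cite{GR} has three layers. A Helmholtz--Hodge decomposition, based on the H\"ormander--Mihlin theorem, expresses $v$ through the $k$-th derivatives of a potential $u$ with $\|\D^ku\|_{L^s}\leq C\|v\|_{L^s}$. The classification theorem of \textsc{Ball}--\textsc{Currie}--\textsc{Olver} \cite{BCO} then turns $F(v)$ into a sum of minors. Finally each minor is estimated as in \cite{CLMS}, by the Piola identity and the Poincar\'e--Sobolev inequality. Weak continuity is proved separately, from a lower semicontinuity theorem. \textsc{Guerra}--\textsc{\Raita}--\textsc{Schrecker} \cite{GRS} later proved weak continuity more directly and extended the Hardy space bounds, again by reduction to minors. A variant sketched in \cite[Remark 6.5]{GR}, after \textsc{Strzelecki} \cite{Str} and \textsc{Lindberg} \cite{Lin}, avoids the minors. It still needs the Calder\'on--Zygmund estimate for $u$, as well as higher order Poincar\'e--Sobolev inequalities. The commutator approach to estimates of div-curl type \cite{CLMS} places the difficulty in the theorem of \textsc{Coifman}--\textsc{Rochberg}--\textsc{Weiss} \cite{CRW}.

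Here we cut off the field itself, and we never estimate a potential. If $v$ is $\cA$-free and $\phi\in C_c^\infty(Q)$, then $\cA(\phi v)$ involves only $l-1$ derivatives of $v$. Therefore $\phi v$ becomes a periodic $\cA$-free field after we subtract a correction $Ev$ given by convolutions with \emph{integrable} kernels. For $F$ homogeneous of degree $s$, inserting $\phi v-Ev$ in \eqref{eq:QA} gives
\begin{equation}\label{eq:key}
\bigg|\int_Q\phi^sF(v)\dd x-F\Big(\int_Q\phi v\dd x\Big)\bigg|\leq C\int_Q\big(|v|+|Ev|\big)^{s-1}|Ev|\dd x.
\end{equation}
The operator $E$ is compact, and this yields weak continuity. It also improves integrability, and this yields the Hardy space estimate.

Several ingredients are borrowed. Projecting onto $\cA$-free fields goes back to \textsc{Murat} \cite{Mur}, and cutting off and then projecting on the torus is a technique of \textsc{Fonseca}--\textsc{M\"uller} \cite{FM}. The mollifier $\phi^s$ appears in \cite[Remark 6.5]{GR}, and the final use of the maximal theorem is that of \cite{CLMS}. Lemma \ref{lem:alg} is due to \textsc{\Raita} \cite{R1,R2}. Section \ref{sec:qa} condenses known arguments, whose sources we indicate there. What seems to be new is the use of \eqref{eq:key}, with an operator $E$ controlled by Young's inequality alone, as the common source of both halves of the theorem. Apart from the textbook facts recalled in Section \ref{sec:prelim}, everything is proved below. We do not treat the other results of \cite{GR}, such as lower semicontinuity or the representation by minors.

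\subsection*{Outline}
Section \ref{sec:prelim} contains notation and a kernel estimate, and Section \ref{sec:CR} the construction of $E$. Section \ref{sec:qa} deals with the algebraic assertions of the theorem. In Section \ref{sec:weak} we prove \eqref{eq:key} and weak continuity. In Section \ref{sec:hardy} we prove the Hardy space estimate and conclude.

\section{Preliminaries}\label{sec:prelim}

Functions on $Q$ are identified with functions on $\T^n=\R^n/\Z^n$, and $\widehat f(\xi)=\int f(x)e^{-2\pi\ii x\cdot\xi}\dd x$, both on $\T^n$ and on $\R^n$. Constants $C$ may depend on $\cA$, $F$, the cut-off $\phi$ and the exponents.

For $\psi\in C_c^\infty(\R^n)$ with $\int\psi\neq0$, set $\psi_t=t^{-n}\psi(\cdot/t)$. The \textbf{Hardy space} $\Hone(\R^n)$ consists of the tempered distributions $f$ for which
$$\|f\|_{\Hone}\equiv\Big\|\sup_{t>0}|\psi_t*f|\Big\|_{L^1(\R^n)}<\infty.$$
We take the following facts for granted, see \cite[Chapters I and III]{Stein}. Different choices of $\psi$ give equivalent norms. Elements of $\Hone$ are integrable with integral zero, and test functions with integral zero lie in $\Hone$. The Hardy--Littlewood maximal operator $\cM$ is bounded on $L^p(\R^n)$ for $p>1$. We also use Young's inequality on $\T^n$: $\|K*f\|_{L^q}\leq\|K\|_{L^\sigma}\|f\|_{L^p}$ when $1-\frac1\sigma=\frac1p-\frac1q$.

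The next lemma is a standard dyadic estimate.

\begin{lemma}\label{lem:kernel}
Let $m$ be a smooth matrix-valued function on $\R^n\setminus\{0\}$, positively homogeneous of degree $-a\leq-1$. There is a function $K$ on $\T^n$ with $\widehat K(0)=0$ and $\widehat K=m$ on $\Z^n\setminus\{0\}$, which lies in $L^\sigma(\T^n)$ whenever $0\leq1-\frac1\sigma<\frac1n$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_{j\geq0}\chi(2^{-j}\xi)=1$ for $|\xi|\geq1$, and let $\kappa$ be the Schwartz function with $\widehat\kappa=\chi m$. The periodic function
$$K_j(x)\equiv2^{j(n-a)}\sum_{y\in\Z^n}\kappa\big(2^j(x+y)\big)$$
has Fourier coefficients $\chi(2^{-j}\xi)m(\xi)$, and it satisfies $\|K_j\|_{L^1}\leq C2^{-j}$ and $\|K_j\|_{L^\infty}\leq C2^{j(n-1)}$. Hence $\|K_j\|_{L^\sigma}\leq C2^{-j}2^{jn(1-1/\sigma)}$, and $K\equiv\sum_{j\geq0}K_j$ converges in $L^\sigma$.
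\end{proof}

\section{Constant rank operators and cut-offs}\label{sec:CR}

The rank hypothesis enters only through the following identity. The construction is that of \cite{R2}; see also \cite{Dec,R1}.

\begin{lemma}\label{lem:alg}
There are homogeneous polynomials $b$, $\cB$, $\cC$, with values in $\R$, $\operatorname{Lin}(\V,\V)$, $\operatorname{Lin}(\W,\V)$ and of degrees $k$, $k$, $k-l$ for some $k>0$, such that
\begin{equation}\label{eq:alg}
\cA\cB=0,\qquad\cB+\cC\cA=b\,\mathrm{Id},\qquad b(\xi)\neq0\ \text{ for }\xi\in\R^n\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\cA=0$, take $b=|\xi|^{2l}$, $\cB=b\,\mathrm{Id}$ and $\cC=0$. Otherwise let $r\geq1$ be the rank and let $H=\cA(\xi)^*\cA(\xi)$. The characteristic polynomial of this symmetric matrix is $t^{\dim\V-r}\sum_{i=0}^rc_i(\xi)t^i$, where $c_i$ is a homogeneous polynomial of degree $2l(r-i)$. For $\xi\neq0$, the roots of the last factor are the non-zero eigenvalues of $H$; in particular $c_0(\xi)\neq0$. Set
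$$b=c_0,\qquad\cB=\sum_{i=0}^rc_iH^i,\qquad\cC=-\sum_{i=1}^rc_iH^{i-1}\cA^*.$$
Diagonalizing $H$ gives $H\cB=0$, and so $\cA\cB=0$ because $\ker H=\ker\cA(\xi)$.
\end{proof}

By \eqref{eq:alg} we have $\operatorname{im}\cB(\xi)=\ker\cA(\xi)$ for $\xi\neq0$. A polynomial vanishing on $\Z^n$ is zero, so a vector orthogonal to $\operatorname{im}\cB(\xi)$ for all integer $\xi$ is orthogonal to it for all $\xi$. Thus \eqref{eq:CR} gives
\begin{equation}\label{eq:span}
\V=\operatorname{span}\{\cB(\xi)z:\xi\in\Z^n\setminus\{0\},\ z\in\V\}.
\end{equation}
We also write $\cB$ for the differential operator obtained by substituting $\partial$ for $\xi$.

We can now repair the constraint after a cut-off.

\begin{prop}\label{prop:E}
For each $\phi\in C_c^\infty(Q)$ there is a linear operator $E$ on $L^1(Q,\V)$ such that:
\begin{enumerate}
\item\label{it:free} if $v\in C^\infty(\R^n,\V)$ is $\cA$-free, then $\phi v-Ev$ is smooth and $\cA$-free on $\T^n$, with mean $\int_Q\phi v$;
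\item\label{it:gain} $E\colon L^p(Q)\to L^q(Q)$ is bounded if $1\leq p\leq q<\infty$ and $\frac1p-\frac1q<\frac1n$;
\item\label{it:cpt} $E\colon L^p(Q)\to L^p(Q)$ is compact if $1\leq p<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Leibniz rule, $v\mapsto\cA(\phi v)-\phi\cA v$ is a differential operator of order less than $l$. We write it in divergence form,
$$\cA(\phi v)-\phi\cA v=\sum_{|\beta|<l}\partial^\beta(a_\beta v),\qquad a_\beta\in C_c^\infty\big(Q,\operatorname{Lin}(\V,\W)\big).$$
Put $\zeta=2\pi\ii\xi$. The function $\xi\mapsto\zeta^\beta\cC(\zeta)/b(\zeta)$ is smooth away from zero and homogeneous of degree $|\beta|-l\leq-1$. Let $K_\beta$ be its kernel from Lemma \ref{lem:kernel}, which is real because $b$ and $\cC$ have real coefficients. With convolution on $\T^n$, define
$$Ev\equiv\sum_{|\beta|<l}K_\beta*(a_\beta v).$$
Young's inequality gives \ref{it:gain}. It also gives \ref{it:cpt}: approximating the $K_\beta$ in $L^1$ by trigonometric polynomials, we approximate $E$ in norm by operators of finite rank.

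For $v$ as in \ref{it:free}, the field $Ev$ is smooth and has mean zero. For $\xi\in\Z^n\setminus\{0\}$, \eqref{eq:alg} yields
$$\widehat{\phi v}(\xi)-\widehat{Ev}(\xi)=\widehat{\phi v}(\xi)-\frac{\cC(\zeta)\cA(\zeta)}{b(\zeta)}\,\widehat{\phi v}(\xi)=\frac{\cB(\zeta)}{b(\zeta)}\,\widehat{\phi v}(\xi),$$
and this vector is annihilated by $\cA(\zeta)$.
\end{proof}

\section{Quasiaffine functions and their computation}\label{sec:qa}

We first show that vanishing integrals force quasiaffinity. The argument merges the proof of \cite[Theorem 6.1]{GR} with the usual passage from compactly supported to periodic fields, cf.\ \cite{R1}.

\begin{lemma}\label{lem:zero}
Let $F$ be locally bounded and Borel. If $\int_{\R^n}F(\cB u)\dd x=0$ for all $u\in C_c^\infty(\R^n,\V)$, then $F$ is $\cA$-quasiaffine.
\end{lemma}

\begin{proof}
Let $v$ be smooth, periodic and $\cA$-free, with mean $z$. By \eqref{eq:alg} we have $v=z+\cB u$, where $u$ is the smooth periodic field of mean zero with $\widehat u(\xi)=\widehat v(\xi)/b(2\pi\ii\xi)$ for $\xi\neq0$. Since $\cB\big((x\cdot\xi)^kz'\big)=k!\,\cB(\xi)z'$ for $z'\in\V$, \eqref{eq:span} shows that the constant $z$ is the image under $\cB$ of a polynomial. So for each integer $N\geq3$ there is $u_N\in C_c^\infty(\R^n,\V)$ with $\cB u_N=z$ on $(0,N)^n$.

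Take $\eta_N\in C_c^\infty((0,N)^n)$ equal to $1$ on $[1,N-1]^n$, with $C^k$ norm bounded independently of $N$. As $F$ is locally bounded,
\begin{align*}
0&=\int_{\R^n}\big[F(\cB(u_N+\eta_Nu))-F(\cB u_N)\big]\dd x=\int_{(0,N)^n}\big[F(z+\cB(\eta_Nu))-F(z)\big]\dd x\\
&=(N-2)^n\int_Q\big[F(v)-F(z)\big]\dd x+O(N^{n-1}).
\end{align*}
Divide by $N^n$ and let $N\to\infty$.
\end{proof}

Condition \eqref{eq:system} below is a form of the algebraic condition of \textsc{Tartar} \cite{Tar} and \textsc{Murat} \cite{Mur}. For derivations by plane waves, see also \cite{BCO} and \textsc{Schiffer} \cite{Sch}.

\begin{prop}\label{prop:poly}
Every $\cA$-quasiaffine function is a polynomial of degree at most $\min\{n,\dim\V\}$, and its homogeneous parts and partial derivatives are $\cA$-quasiaffine.

If $M$ is a symmetric $s$-linear form on $\V$, $s\geq2$, then $z\mapsto M(z,\dots,z)$ is $\cA$-quasiaffine if and only if
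\begin{equation}\label{eq:system}
M\big(\cB(\xi_1)z_1,\dots,\cB(\xi_s)z_s\big)=0\qquad\text{whenever }\xi_1+\dots+\xi_s=0\text{ and }z_1,\dots,z_s\in\V.
\end{equation}
\end{prop}

Substitute $\xi_s=-\xi_1-\dots-\xi_{s-1}$, let the $z_i$ run through a basis, and set the coefficient of each monomial in $\xi_1,\dots,\xi_{s-1}$ equal to zero. This turns \eqref{eq:system} into an explicit finite system of linear equations for the entries of $M$.

\begin{proof}
\textbf{Step 1: polynomials.} Let $F$ be $\cA$-quasiaffine, let $\xi\in\Z^n\setminus\{0\}$ and $\lambda\in\ker\cA(\xi)$. For smooth $1$-periodic $h$, \eqref{eq:QA} applied to $z+h(x\cdot\xi)\lambda$ reads
$$\int_0^1F\big(z+h(t)\lambda\big)\dd t=F\Big(z+\lambda\int_0^1h(t)\dd t\Big).$$
This extends to step functions $h$: their mollifications are uniformly bounded, have the same mean, and differ from $h$ on sets of arbitrarily small measure. Taking $h$ with two values shows that $F$ is affine on every line parallel to $\lambda$. By \eqref{eq:span}, $\V$ has a basis of such vectors $\lambda$. In this basis $F$ is affine in each coordinate, so it is a polynomial of degree at most $\dim\V$.

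Replacing $v$ by $tv$ in \eqref{eq:QA} and comparing powers of $t$ shows that the homogeneous parts of $F$ are $\cA$-quasiaffine. Replacing $v$ by $v+z$ and differentiating in $z$ does the same for the derivatives.

\textbf{Step 2: the linear system.} Let $F(z)=M(z,\dots,z)$ and extend $M$ complex multilinearly. If $F$ is $\cA$-quasiaffine, polarizing \eqref{eq:QA} gives $\int_QM(v_1,\dots,v_s)=M(\int_Qv_1,\dots,\int_Qv_s)$ for all smooth periodic $\cA$-free fields, real or complex. The fields $v_i=e^{2\pi\ii x\cdot\xi_i}\cB(\xi_i)z_i$ with $\xi_i\in\Z^n$ have mean zero, as $\cB(0)=0$. They give \eqref{eq:system} for integer $\xi_1,\dots,\xi_{s-1}$, and hence for all real ones, since the identity is polynomial.

Conversely, assume \eqref{eq:system}. For $u\in C_c^\infty(\R^n,\V)$, and with $\xi_s=-\xi_1-\dots-\xi_{s-1}$,
$$\int_{\R^n}F(\cB u)\dd x=(2\pi\ii)^{ks}\int M\big(\cB(\xi_1)\widehat u(\xi_1),\dots,\cB(\xi_s)\widehat u(\xi_s)\big)\dd\xi_1\cdots\dd\xi_{s-1}=0,$$
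so Lemma \ref{lem:zero} applies.

\textbf{Step 3: the bound by $n$.} Suppose that \eqref{eq:system} holds with $s>n$. Its left-hand side is a polynomial in $(\xi_1,\dots,\xi_s)$ that is homogeneous in each $\xi_i$, so it vanishes whenever $\sum t_i\xi_i=0$ with all $t_i\neq0$. Such a relation exists on the non-empty open set where $\xi_1,\dots,\xi_n$ form a basis in which $\xi_{n+1}+\dots+\xi_s$ has no zero coordinate. Thus the polynomial vanishes identically, and $M=0$ by \eqref{eq:span}.
\end{proof}

\section{The cut-off inequality and weak continuity}\label{sec:weak}

\begin{lemma}\label{lem:key}
Let $F$ be an $\cA$-quasiaffine polynomial, homogeneous of degree $s\geq1$, and let $\phi$ and $E$ be as in Proposition \ref{prop:E}. Then \eqref{eq:key} holds for every $\cA$-free $v\in L^s_{\mathrm{loc}}(\R^n,\V)$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:key} are continuous on $L^s(Q)$, so by mollification we may take $v$ smooth. By Proposition \ref{prop:E}\ref{it:free} and \eqref{eq:QA},
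$$\int_Q\phi^sF(v)\dd x-F\Big(\int_Q\phi v\dd x\Big)=\int_Q\big[F(\phi v)-F(\phi v-Ev)\big]\dd x.$$
Now use the bound $|F(z)-F(z-z')|\leq C(|z|+|z'|)^{s-1}|z'|$.
\end{proof}

\begin{prop}\label{prop:weak}
An $\cA$-quasiaffine polynomial $F$ of degree $s\geq2$ satisfies \eqref{eq:W} for all sequences bounded in $L^s_{\mathrm{loc}}$.
\end{prop}

\begin{proof}
The affine part of $F$ passes to the limit and the other homogeneous parts can be treated one at a time, so let $F$ be homogeneous. By translation and a partition of unity, it is enough to prove convergence in $\mathscr D'(Q)$. The fields $w_j\equiv v_j-v$ are $\cA$-free and tend to zero weakly in $L^s_{\mathrm{loc}}$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
F(v_j)-F(v)=\sum_{|\gamma|<s}\frac{v^\gamma}{\gamma!}\,(\partial^\gamma F)(w_j).
\end{equation}
Fix $\gamma$ and put $G=\partial^\gamma F$, which is $\cA$-quasiaffine and homogeneous of degree $m=s-|\gamma|\geq1$.

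For any $\phi\in C_c^\infty(Q)$ we have $\int_Q\phi w_j\to0$ and, by compactness, $Ew_j\to0$ in $L^s(Q)$. Lemma \ref{lem:key} for $G$ and H\"older's inequality therefore give $\int_Q\phi^mG(w_j)\to0$. The powers $\phi^m$ span $C_c^\infty(Q)$: if $\eta,\varphi\in C_c^\infty(Q)$ and $\eta=1$ on the support of $\varphi$, then $m\varphi$ is the coefficient of $t$ in the polynomial $t\mapsto(\eta+t\varphi)^m$, hence a linear combination of its values. So $G(w_j)\wstar0$ in $\mathscr D'(Q)$.

This settles the term $\gamma=0$ in \eqref{eq:taylor}. If $\gamma\neq0$, then $G(w_j)$ is bounded in $L^{s/m}(Q)$ with $s/m>1$, so it tends to zero weakly in that space. As $v^\gamma$ lies in the dual space $L^{s/|\gamma|}(Q)$, the corresponding term also tends to zero in $\mathscr D'(Q)$.
\end{proof}

\section{The Hardy space estimate}\label{sec:hardy}

Fix a non-zero $\phi\in C_c^\infty(Q)$ with $\phi\geq0$. The estimate follows from a pointwise bound.

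\begin{prop}\label{prop:hardy}
Let $F$ be $\cA$-quasiaffine and homogeneous of degree $s\geq2$, let $\psi=\phi^s$, and let $\max\{s-1,\frac{ns}{n+1}\}<p<s$. Every $\cA$-free $v\in L^s_{\mathrm{loc}}(\R^n,\V)$ satisfies
\begin{equation}\label{eq:pointwise}
\sup_{t>0}|\psi_t*F(v)|\leq C\,\cM(|v|^p)^{s/p}\qquad\text{in }\R^n.
\end{equation}
In particular, $\|F(v)\|_{\Hone}\leq C\|v\|_{L^s}^s$ if also $v\in L^s(\R^n,\V)$.
\end{prop}

\begin{proof}
Define $q<\infty$ by $\frac{s-1}p+\frac1q=1$. Then $\frac1p-\frac1q=\frac sp-1\in(0,\frac1n)$, so $E$ is bounded from $L^p(Q)$ to both $L^p(Q)$ and $L^q(Q)$. By \eqref{eq:key} and H\"older's inequality,
$$\bigg|\int_Q\psi F(v)\dd y\bigg|\leq C\|v\|_{L^1(Q)}^s+C\big(\|v\|_{L^p(Q)}+\|Ev\|_{L^p(Q)}\big)^{s-1}\|Ev\|_{L^q(Q)}\leq C\|v\|^s_{L^p(Q)}.$$
Since $\cA$ is homogeneous, we may apply this to the field $y\mapsto v(x-ty)$. We obtain
$$|\psi_t*F(v)|(x)\leq C\Big(\int_Q|v(x-ty)|^p\dd y\Big)^{s/p}\leq C\,\cM(|v|^p)(x)^{s/p},$$
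which is \eqref{eq:pointwise}. For the last claim, integrate in $x$ and use the boundedness of $\cM$ on $L^{s/p}$.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{it:H}$\Rightarrow$\ref{it:QA}. For $u\in C_c^\infty(\R^n,\V)$ the field $\cB u$ is $\cA$-free, so $(F-L)(\cB u)$ lies in $\Hone$ and has integral zero. By Lemma \ref{lem:zero}, $F-L$ is $\cA$-quasiaffine. Affine functions satisfy \eqref{eq:QA}, hence so does $F$.

\ref{it:W}$\Rightarrow$\ref{it:QA}. Let $v$ be smooth, periodic and $\cA$-free, and put $v_j(x)=v(jx)$. By the Riemann--Lebesgue lemma, $v_j\wstar\int_Qv$ and $F(v_j)\wstar\int_QF(v)$ in $L^\infty$. Thus \eqref{eq:W} gives \eqref{eq:QA}.

Now assume \ref{it:QA}. Proposition \ref{prop:poly} gives \ref{it:deg} and the assertion about the linear system. Proposition \ref{prop:weak} gives \ref{it:Ls}, and with it \ref{it:W}. Proposition \ref{prop:hardy} gives \ref{it:est}. Applied to each homogeneous part of degree at least two, it also gives \ref{it:H}, with $L(z)=F(0)+\D F(0)z$.

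Consequently $F$ satisfies \eqref{eq:H} if and only if this $L$ does. That is the case if and only if $F(0)=0$ and $\D F(0)$ annihilates $\int_{\R^n}v$ for every $\cA$-free test field $v$. To obtain \ref{it:aff}, we check that these integrals form exactly the space $\mathbb I_\cA$. For such $v$ we have $\cA(\xi)\widehat v(t\xi)=0$ for $t>0$, and letting $t\to0$ shows that $\int v\in\mathbb I_\cA$. Conversely, if $z\in\mathbb I_\cA$ then $A_\alpha z=0$ for all $\alpha$, so $\rho z$ is $\cA$-free for every scalar test function $\rho$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BCO} \textsc{Ball, J. M., Currie, J. C., and Olver, P. J.} Null Lagrangians, weak continuity, and variational problems of arbitrary order. \emph{J. Funct. Anal. 41} (1981), 135--174.

\bibitem{CLMS} \textsc{Coifman, R., Lions, P.-L., Meyer, Y., and Semmes, S.} Compensated compactness and Hardy spaces. \emph{J. Math. Pures Appl. 72} (1993), 247--286.

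\bibitem{CRW} \textsc{Coifman, R., Rochberg, R., and Weiss, G.} Factorization theorems for Hardy spaces in several variables. \emph{Ann. of Math. 103} (1976), 611--635.

\bibitem{Dec} \textsc{Decell, H. P., Jr.} An application of the Cayley--Hamilton theorem to generalized matrix inversion. \emph{SIAM Rev. 7} (1965), 526--528.

\bibitem{FM} \textsc{Fonseca, I., and M\"uller, S.} $\cA$-quasiconvexity, lower semicontinuity, and Young measures. \emph{SIAM J. Math. Anal. 30} (1999), 1355--1390.

\bibitem{GR} \textsc{Guerra, A., and \Raita, B.} Quasiconvexity, null Lagrangians, and Hardy space integrability under constant rank constraints. \emph{Arch. Ration. Mech. Anal. 245} (2022), 279--320. Statements are cited from arXiv:1909.03923.

\bibitem{GRS} \textsc{Guerra, A., \Raita, B., and Schrecker, M. R. I.} Compensated compactness: continuity in optimal weak topologies. arXiv:2007.00564.

\bibitem{Lin} \textsc{Lindberg, S.} On the Hardy space theory of compensated compactness quantities. arXiv:1611.02223.

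\bibitem{Mur} \textsc{Murat, F.} Compacit\'e par compensation: condition n\'ecessaire et suffisante de continuit\'e faible sous une hypoth\`ese de rang constant. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8} (1981), 69--102.

\bibitem{R1} \textsc{\Raita, B.} Potentials for $\cA$-quasiconvexity. \emph{Calc. Var. Partial Differential Equations 58} (2019). arXiv:1803.01040.

\bibitem{R2} \textsc{\Raita, B.} A simple construction of potential operators for compensated compactness. arXiv:2112.11773.

\bibitem{Sch} \textsc{Schiffer, S.} A sufficient and necessary condition for $\cA$-quasiaffinity. arXiv:2111.07151.

\bibitem{Stein} \textsc{Stein, E. M.} \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.} Princeton University Press, 1993.

\bibitem{Str} \textsc{Strzelecki, P.} Hardy space estimates for higher-order differential operators. \emph{Indiana Univ. Math. J. 50} (2001).

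\bibitem{Tar} \textsc{Tartar, L.} Compensated compactness and applications to partial differential equations. In \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV}. Pitman, 1979, pp. 136--212.

\end{thebibliography}
}

\end{document}
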